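\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\GCD}{GCD}
\DeclareMathOperator{\PF}{PF}
\newcommand{\epf}[1]{\widehat{\mathrm{PF}}_{#1}}

\begin{document}

\title[Characters of the extended parking spaces]{A short proof of the character formula for the extended parking spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Konvalinka and Tewari extended the parking function representation of $S_{n-1}$ to $S_n$ in $n$ ways, indexed by $c\in\{1,\dots,n\}$, and determined the characters of these extensions.
We give a short proof of their theorem that treats all $c$ at once.
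The $n$ underlying sets together form an abelian group, the fixed points of a permutation form a subgroup, and the case distinction in the theorem comes from the coordinate sum of a single vector.
The classification up to isomorphism then takes a few lines: the invariant is $\GCD(c,n)$ for odd $n$ and $\GCD(c,n/2)$ for even $n$.
We also recover the orbit counts for $c=n$ and $c=1$, and the version for rational parking functions.
\end{abstract}

\maketitle

\section{Introduction}

Parking functions go back to work of Konheim and Weiss \cite{KW66} on hashing.
They entered representation theory with Haiman \cite{Hai94}, who studied the representation $\rho_n$ of $S_n$ obtained by permuting their entries.
Berget and Rhoades \cite{BR14} discovered that $\rho_{n-1}$ is the restriction of a representation of $S_n$.
Analogous questions have recently been considered in type $B$ \cite{ADLM26} and for complete bipartite graphs \cite{Woo26}.

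\medskip

Konvalinka and Tewari \cite{KT21} found $n$ permutation representations $\tau_{n,1},\dots,\tau_{n,n}$ of $S_n$ that restrict to $\rho_{n-1}$, and their main theorem gives the characters.
Its proof describes a fixed point of a permutation of cycle type $\lambda$ as a collection of arithmetic progressions, one on each cycle, with a common step.
For each step it counts the solutions of a linear congruence involving $b=\sum_j\binom{\lambda_j}{2}$.
This leads to three cases, a comparison of the parities of $2b/\GCD(\lambda)$ and $n/\GCD(\lambda)$, and a further split of the last case according to the step.
Later work relies on this computation: it is used in \cite{KST21} to count the fixed lattice points of a permutahedron, and \cite{KRT21} refers to it for the proof of a variant for complete multigraphs.

\medskip

The goal of this article is a simpler proof.
We let $c$ and the step vary together, so that the fixed points form a group.
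The character values for all $c$ are then the sizes of the fibers of one homomorphism, and we read off its image from a set of generators.
No congruence has to be solved, the statistic $b$ never appears, and parity enters only in the sum of the elements of a cyclic group.
The answer comes out in a form that also removes the case analysis from the classification of the $\tau_{n,c}$.

\medskip

The character formula and its consequences are due to Konvalinka and Tewari; our contribution is the proofs.
We keep from \cite{KT21} the description of fixed points by progressions, and Lemma~4.1 there already uses the fibers of a homomorphism, for one step at a time.
The model of $\tau_{n,c}$ by translation classes appears in \cite[Section 2]{KST21}.
A related fixed point count, as the order of a kernel, is in Ch\^enevert \cite[Proposition 3.2]{Che09}.
None of these results is assumed below.

\section{Background}

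We write $\Z_n$ for the integers modulo $n$, represented by $0,\dots,n-1$, and $\one$ for a vector all of whose entries are $1$.
A \emph{translate} of a vector $x$ over $\Z_n$ is a vector $x+y\one$ with $y\in\Z_n$.
Permutations act on vectors by $\pi x=(x_{\pi(1)},\dots,x_{\pi(n)})$, and are accordingly composed from left to right.

\subsection{Partitions}
A partition $\lambda\vdash n$ has $\ell(\lambda)$ parts, with greatest common divisor $\GCD(\lambda)$.
If $m_i$ of the parts equal $i$, put $z_\lambda\coloneqq\prod_i i^{m_i}m_i!$.
By Burnside's lemma, an action of $S_n$ with character $\chi$ has $\sum_{\lambda\vdash n}\chi(\lambda)/z_\lambda$ orbits.
For $S_r$ acting on words of length $r$ in $t$ letters, the orbits are multisets, so
\begin{equation}\label{eq:multisets}
\sum_{\nu\vdash r}\frac{t^{\ell(\nu)}}{z_\nu}=\binom{r+t-1}{r}.
\end{equation}
We need this only when counting orbits.

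\subsection{Parking functions}
A sequence of $n$ nonnegative integers is a \emph{parking function} if its $i$th smallest entry is less than $i$ for every $i$.
These sequences form a set $\PF_n$, on which $S_n$ acts by permuting entries; this action is $\rho_n$.
The definition of $\tau_{n,c}$ rests on the following classical fact; see \cite{FR74}.

\begin{theorem}[Pollak]\label{thm:pollak}
Every vector in $\Z_n^{n-1}$ has exactly one translate in $\PF_{n-1}$.
\end{theorem}

\noindent To recall the reason, let $n-1$ cars park on a circle with spots $\Z_n$, the $i$th car taking the first free spot from $x_i$ onward.
One spot stays empty, and it is $n-1$ exactly when $x\in\PF_{n-1}$.
Adding $y\one$ to $x$ moves the empty spot by $y$.

\section{Main results}

Fix $n\geq1$. For $1\leq c\leq n$, let
\[
\epf{n,c}\coloneqq\{x\in\Z_n^n:(x_1,\dots,x_{n-1})\in\PF_{n-1},\ x_1+\dots+x_n=c \text{ in }\Z_n\}.
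\]
For $\pi\in S_n$ and $x\in\epf{n,c}$, define $\tau_{n,c}(\pi)x$ to be the translate of $\pi x$ whose first $n-1$ entries form a parking function.
For instance, the transposition $(1,4)$ turns $0122\in\epf{4,1}$ into $2120$, and the required translate is $1013$.

\medskip

For a divisor $d$ of $n$, set
\begin{equation}\label{eq:g}
g(d)\coloneqq\begin{cases} d/2 & d\text{ even and } n/d\text{ odd,}\\ d & \text{otherwise.}\end{cases}
\end{equation}
Here is the main theorem.

\begin{theorem}[{\cite[Theorem 3.1]{KT21}}]\label{thm:main}
The rule $\tau_{n,c}$ defines an action of $S_n$ on $\epf{n,c}$, and its restriction to $S_{n-1}$ is isomorphic to $\rho_{n-1}$.
If $\pi\in S_n$ has cycle type $\lambda=(\lambda_1,\dots,\lambda_\ell)$ and $d=\GCD(\lambda)$, then the character of $\tau_{n,c}$ takes the value
\[
\chi_{n,c}(\pi)=\begin{cases} d\,g(d)\,n^{\ell-2} & g(d)\mid c,\\ 0&\text{otherwise.}\end{cases}
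\]
\end{theorem}

\noindent Substituting \eqref{eq:g} gives the formula as it is stated in \cite{KT21}.
If $d$ is even and $n/d$ is odd, the value is $d^2n^{\ell-2}/2$ when $d\mid 2c$.
If $d$ is odd, or $d$ and $n/d$ are both even, it is $d^2n^{\ell-2}$ when $d\mid c$.
In all other cases it is $0$.

\medskip

We deduce the classification of the $\tau_{n,c}$ in Theorem~\ref{thm:iso}.
We then turn to the number $o_{n,c}$ of orbits of $\tau_{n,c}$, and obtain the second main result of \cite{KT21}.

\begin{theorem}[{\cite[Theorem 3.2]{KT21}}]\label{thm:one}
In the notation of Theorem~\ref{thm:main},
\[
\chi_{n,1}(\pi)=\begin{cases} n^{\ell-2} & d=1,\\ 2n^{\ell-2} & d=2\text{ and } n\equiv2 \pmod 4,\\ 0&\text{otherwise.}\end{cases}
\]
Moreover, with $\mu$ denoting the M\"obius function,
\[
o_{n,1}=\frac1{n^2}\sum_{k\mid n}(-1)^{n+k}\mu(n/k)\binom{2k-1}{k}.
\]
\end{theorem}

\section{Characters and classification}\label{sec:char}

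\subsection*{Proof of Theorem~\ref{thm:main}}
Consider the abelian group $A\coloneqq\Z_n^n/\Z_n\one$.
Since $\one$ has coordinate sum $0$, the coordinate sum is a homomorphism $s\colon A\to\Z_n$.
The group $S_n$ acts on $A$ by automorphisms that preserve $s$.
By Theorem~\ref{thm:pollak}, the set $\epf{n,c}$ is a system of representatives for the fiber $s^{-1}(c)$, and $\tau_{n,c}$ is by definition the action on this fiber.
Permutations fixing $n$ map representatives to representatives, so deleting the last entry identifies the restriction to $S_{n-1}$ with $\rho_{n-1}$.

\medskip

The elements of $A$ fixed by $\pi$ form a subgroup $F$, and $\chi_{n,c}(\pi)$ is the size of the fiber of $s|_F$ over $c$.
The nonempty fibers of a homomorphism all have the same size, so it suffices to show that
\begin{equation}\label{eq:two}
|F|=dn^{\ell-1}\qquad\text{and}\qquad s(F)=g(d)\,\Z_n.
\end{equation}

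The class of $x$ lies in $F$ if and only if $\pi x=x+y\one$ for some $y$, that is, if and only if $x$ increases by a common step $y$ along all cycles of $\pi$.
Such a vector is given by its step and one arbitrary entry on each cycle.
The only constraint is that $\lambda_jy=0$ for all $j$, which says that $y$ lies in the subgroup $H=\langle n/d\rangle$ of order $d$.
This gives $dn^\ell$ vectors, and hence $dn^{\ell-1}$ classes.

\medskip

Let $u$ be a vector that reads $0,\,n/d,\,2n/d,\dots$ along each cycle.
Subtracting a multiple of $u$ makes any step zero, so $F$ is generated by $u$ and the indicator vectors of the cycles.
The latter have sums $\lambda_1,\dots,\lambda_\ell$, and thus $s(F)$ is generated by $d$ and $s(u)$.
Now $u$ lists each element of $H$ exactly $n/d$ times.
The nonzero elements of $H$ cancel in pairs $\pm h$, except for $n/2$, which belongs to $H$ exactly when $d$ is even.
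So $s(u)=0$ unless $d$ is even and $n/d$ is odd, in which case $s(u)=n/2$ is an odd multiple of $d/2$.
Hence $s(F)=g(d)\,\Z_n$, which proves \eqref{eq:two}.\qed

\begin{example}
Take $n=4$ and $\pi=(1,2)(3,4)$.
Then $|F|=8$ and $u=0202$ has sum $0$, so $s(F)=\{0,2\}$.
Thus $\pi$ has four fixed points for $c=2,4$ and none for $c=1,3$.
For $n=6$ and $\pi=(1,2,3,4)(5,6)$, we have $|F|=12$ and $u=030303$ has sum $3$.
Now $s(F)=\Z_6$, and $\pi$ has two fixed points for every $c$.
\end{example}

\subsection{The isomorphism classes}
Put $m\coloneqq n$ if $n$ is odd and $m\coloneqq n/2$ if $n$ is even.
In the first case of \eqref{eq:g}, $m$ is an odd multiple of $d/2$, and in the second it is a multiple of $d$. Therefore
\begin{equation}\label{eq:gcd}
g(d)=\GCD(d,m).
\end{equation}

\begin{theorem}[{\cite[Section 4]{KT21}}]\label{thm:iso}
The representations $\tau_{n,c}$ and $\tau_{n,c'}$ are isomorphic if and only if $\GCD(c,m)=\GCD(c',m)$.
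There are as many isomorphism classes as divisors of $n$ not congruent to $2$ modulo $4$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and \eqref{eq:gcd}, the character $\chi_{n,c}$ depends only on which divisors of $m$ divide $c$.
It also determines them: for $k\mid m$, its value at the cycle type $(k,\dots,k)$ is nonzero exactly when $k\mid c$.
So the classes are indexed by $\GCD(c,m)$, which can be any divisor of $m$.
For odd $n$ this is the stated count.
For even $n$, keep the odd divisors of $n/2$ and double the even ones.
\end{proof}

\noindent In the notation of \cite{KT21}, the set $D_n$ consists of the divisors of $m$.
Since $\GCD(c,m)=g(\GCD(c,n))$, the class $C_{n,k}$ defined there consists of the $c$ with $\GCD(c,m)=k$.

\section{Orbits in two special cases}

One lemma serves for both $c=n$ and $c=1$.
For $d\mid n$, let $\theta_c(d)\coloneqq d\,g(d)$ if $g(d)\mid c$, and $\theta_c(d)\coloneqq0$ otherwise.
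By \eqref{eq:gcd}, $\theta_c$ is a multiplicative function on the divisors of $n$.
M\"obius inversion gives $\theta_c(d)=\sum_{e\mid d}w_c(e)$, where $w_c$ is the multiplicative function with
\begin{equation}\label{eq:w}
w_c(p^j)=\theta_c(p^j)-\theta_c(p^{j-1})
\end{equation}
for prime powers $p^j\mid n$ with $j\geq1$.

\begin{lemma}\label{lem:orbits}
For every $c$, we have $\displaystyle o_{n,c}=\frac1{n^2}\sum_{k\mid n}w_c(n/k)\binom{2k-1}{k}$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:main} and Burnside's lemma give
\[
n^2o_{n,c}=\sum_{e\mid n}w_c(e)\sum_{\substack{\lambda\vdash n\\ e\mid\GCD(\lambda)}}\frac{n^{\ell(\lambda)}}{z_\lambda}.
\]
As in \cite{KT21}, we rescale the parts, writing $\lambda=e\nu$ with $\nu\vdash k=n/e$.
Then $z_\lambda=e^{\ell(\nu)}z_\nu$, so the inner sum is \eqref{eq:multisets} with $r=t=k$.
\end{proof}

\subsection{The case \texorpdfstring{$c=n$}{c=n}}
Jordan's totient $J_2$ is the multiplicative function with $J_2(p^j)=p^{2j}-p^{2j-2}$.

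\begin{theorem}[{\cite[Section 5]{KT21}}]
Let $\varepsilon_k=1/3$ if $n$ is even and $k$ is odd, and $\varepsilon_k=1$ otherwise. Then
\[
o_{n,n}=\frac1{n^2}\sum_{k\mid n}\varepsilon_k\,J_2(n/k)\binom{2k-1}{k}.
\]
\end{theorem}

\begin{proof}
We have $\theta_n(p^j)=p^{2j}$ and $w_n(p^j)=J_2(p^j)$, with one exception.
If $n$ is even and $2^j$ is the largest power of $2$ dividing it, then $\theta_n(2^j)=2^{2j-1}$ and $w_n(2^j)=2^{2j-2}=J_2(2^j)/3$.
This power divides $n/k$ exactly when $k$ is odd.
Now apply Lemma~\ref{lem:orbits}.
\end{proof}

\subsection{The case \texorpdfstring{$c=1$}{c=1}}
Another derivation of this orbit count, through Lyndon words and an enumeration of subset sums, is given in \cite{KST21}.

\subsection*{Proof of Theorem~\ref{thm:one}}
By \eqref{eq:g}, we have $g(d)=1$ exactly when $d=1$, or $d=2$ and $n\equiv2\pmod4$.
This gives the character values.
By \eqref{eq:w}, it also gives $w_1(p^j)=\mu(p^j)$, except that $w_1(2)=-\mu(2)$ when $n\equiv2\pmod4$.
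So $w_1(n/k)=\pm\mu(n/k)$, with the minus sign when $n\equiv2\pmod4$ and $k$ is odd.
For squarefree $n/k$, this condition says that $n+k$ is odd.
Hence
\begin{equation}\label{eq:w1}
w_1(n/k)=(-1)^{n+k}\mu(n/k),
\end{equation}
and Lemma~\ref{lem:orbits} completes the proof.\qed

\section{Rational parking functions}

For coprime positive integers $a$ and $b$, let $\PF_{a,b}$ be the set of sequences of $a$ nonnegative integers whose $i$th smallest entry is at most $(i-1)b/a$ for every $i$.
Theorem~\ref{thm:pollak} has a well-known extension: every vector in $\Z_b^a$ has exactly one translate in $\PF_{a,b}$; see \cite{ALW16}.

\medskip

Suppose that $n=a+1=kb$.
For $1\leq c\leq b$, let $\epf{a,b,c}$ consist of the vectors in $\Z_b^n$ with sum $c$ whose first $a$ entries lie in $\PF_{a,b}$.
Define $\tau_{a,b,c}$ by permuting and translating as before, and keep the function $g$ of \eqref{eq:g}.
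The case $c=1$ of the next result is \cite[Theorem 6.1]{KT21}.

\begin{theorem}
The rule $\tau_{a,b,c}$ defines an action of $S_n$ that extends the action of $S_a$ on $\PF_{a,b}$.
Let $\pi$ have cycle type $(\lambda_1,\dots,\lambda_\ell)$ and put $d=\GCD(\lambda_1,\dots,\lambda_\ell,b)$.
Then $\pi$ has $d\,g(d)\,b^{\ell-2}$ fixed points if $g(d)\mid c$, and none otherwise.
For $c=1$, the number of orbits is
\[
\frac1{b^2}\sum_{t\mid b}(-1)^{k(b+t)}\mu(b/t)\binom{(k+1)t-1}{kt}.
\]
\end{theorem}

\begin{proof}
Follow the proof of Theorem~\ref{thm:main} with $A=\Z_b^n/\Z_b\one$, on which $s$ is defined because $b\mid n$.
The possible steps form the subgroup $H=\langle b/d\rangle$ of order $d$, so $|F|=db^{\ell-1}$.
The $\lambda_j$ generate $d\,\Z_b$, and the vector $u$, now with step $b/d$, lists each element of $H$ exactly $n/d$ times.
Thus $s(u)=0$ unless $d$ is even and $n/d$ is odd.
In that case $b/d$ is odd too, and $s(u)=b/2$ is an odd multiple of $d/2$.
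Hence $s(F)=g(d)\,\Z_b$, which gives the number of fixed points.

In the proof of Lemma~\ref{lem:orbits}, $e$ now runs over the divisors $b/t$ of $b$, and the inner sum becomes \eqref{eq:multisets} with $r=kt$.
Finally, $w_1(b/t)=(-1)^{kb+kt}\mu(b/t)$ by \eqref{eq:w1}.
\end{proof}

\section{Final remarks}

Theorem~\ref{thm:iso} classifies linear representations, and it cannot in general be realized by equivariant bijections.
For even $n\geq4$, it gives $\tau_{n,n/2}\cong\tau_{n,n}$.
The zero element of $A$ lies in $s^{-1}(0)$ and is fixed by all of $S_n$.
It is the only such element: a transposition has a cycle of length $1$, which forces the step to be $0$, so a class fixed by every transposition consists of constant vectors.
Therefore $\epf{n,n}$ has an orbit of size one and $\epf{n,n/2}$ does not, although the two sets have the same character.

\begin{thebibliography}{ADLM26}

\bibitem[ADLM26]{ADLM26}
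A.~Adams, J.~Dorsam, L.~Levitsky, and M.~Mann,
\emph{On extending type $B$ parking spaces}, arXiv:2601.18090.

\bibitem[ALW16]{ALW16}
D.~Armstrong, N.~A.~Loehr, and G.~S.~Warrington,
\emph{Rational parking functions and Catalan numbers}, Ann. Comb. \textbf{20} (2016), 21--58.

\bibitem[BR14]{BR14}
A.~Berget and B.~Rhoades,
\emph{Extending the parking space}, J. Combin. Theory Ser. A \textbf{123} (2014), 43--56.

\bibitem[Ch\^e09]{Che09}
G.~Ch\^enevert,
\emph{Representations on the cohomology of smooth projective hypersurfaces with symmetries}, arXiv:0908.1748.

\bibitem[FR74]{FR74}
D.~Foata and J.~Riordan,
\emph{Mappings of acyclic and parking functions}, Aequationes Math. \textbf{10} (1974), 10--22.

\bibitem[Hai94]{Hai94}
M.~Haiman,
\emph{Conjectures on the quotient ring by diagonal invariants}, J. Algebraic Combin. \textbf{3} (1994), 17--76.

\bibitem[KRT21]{KRT21}
M.~Konvalinka, M.~Reineke, and V.~Tewari,
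\emph{Divisors on complete multigraphs and Donaldson--Thomas invariants of loop quivers}, arXiv:2111.07071.

\bibitem[KST21]{KST21}
M.~Konvalinka, R.~Sulzgruber, and V.~Tewari,
\emph{Trimming the permutahedron to extend the parking space}, Algebr. Comb. \textbf{4} (2021), no.~4; arXiv:2004.12093.

\bibitem[KT21]{KT21}
M.~Konvalinka and V.~Tewari,
\emph{Some natural extensions of the parking space}, J. Combin. Theory Ser. A \textbf{180} (2021).
Statement numbers refer to arXiv:2003.04134.

\bibitem[KW66]{KW66}
A.~G.~Konheim and B.~Weiss,
\emph{An occupancy discipline and applications}, SIAM J. Appl. Math. \textbf{14} (1966), 1266--1274.

\bibitem[Woo26]{Woo26}
D.~Woodruff,
\emph{Extending the bipartite parking space}, arXiv:2608.14987.

\end{thebibliography}

\end{document}
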